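\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,slashed,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Sig}{\mathscr S}
\newcommand{\V}{\mathscr V}
\newcommand{\K}{\mathscr K}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\DD}{\mathbb D}
\newcommand{\U}{\mathsf U}
\newcommand{\n}{\mathsf n}
\newcommand{\p}{\mathfrak p}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\WF}{WF}

\title[Hadamard States in Periodic Electromagnetic Fields]{The Fermionic Signature Operator and Hadamard States in Periodic Electromagnetic Fields of Arbitrary Strength}
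\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a distinguished Hadamard state for the Dirac field in Minkowski space in an external electromagnetic field which is periodic in space and time. No smallness, decay or continuous symmetry is assumed. The result holds for almost every period lattice, every smooth potential and almost every mass. It also covers any two crossing periodic laser beams, and almost every configuration of three or four. The state is defined by the time average of the space-time inner product. Away from the kernel of this average, it is the fermionic projector state obtained from mass oscillations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A quantum theory of Dirac fields starts from a splitting of the solutions of the Dirac equation into two subspaces, one of which is filled to form the Dirac sea. In a static background the sign of the frequency provides the splitting. In a time-dependent background it must be found by other means. It should satisfy the {\em Hadamard condition}, on which the definition of currents and of perturbation theory rests.

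The problem is hardest for a field which is {\em never switched off}, because then there is no asymptotic vacuum to refer to. Finster and Reintjes~\cite{wave} solved it for a single plane electromagnetic wave. That case is very special: there is a lightlike symmetry, the Dirac equation can be integrated, and no pairs are created. A second laser beam removes all three features. Two new effects then threaten the Hadamard condition. First, particles created at low energy might diffuse to arbitrarily high energy. Second, modes of large positive and large negative frequency can come into resonance by exchanging many field quanta. Their coupling is tiny, but it acts for an infinite time (for such resonances in oscillating fields see~\cite{APS}). So it is not clear that {\em any} Hadamard state respects the periodicity of the field.

We briefly review earlier work. The {\em fermionic signature operator} of~\cite{finite,infinite} represents the space-time inner product on the solution space, and its negative spectral subspace defines the fermionic projector (FP) state. This state has been shown to be Hadamard for small potentials which decay in time~\cite{FMR}, in plane waves~\cite{wave} and in de Sitter space~\cite{DFMR}; for black holes see~\cite{FK}. Scattering theory gives Hadamard in and out states on asymptotically static space-times~\cite{GS}; for scalar fields on asymptotically flat space-times see~\cite{Mol}. These results rely on decay or on separation of variables. We know of no earlier construction of a distinguished Hadamard state for a class of time-dependent fields with neither decay nor a continuous symmetry.

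In this paper we give such a construction for potentials which are periodic under a lattice~$\Gamma$ in space-time. We impose a Diophantine condition on~$\Gamma$, which almost every lattice satisfies, and require lightlike Fourier modes, if there are any, to solve Maxwell's equations (Definition~\ref{defadm}). The amplitude is arbitrary. For almost every mass~$m$, we prove that the time average of the space-time inner product converges to an operator~$\V_m$ (Theorem~\ref{thmV}), whose sign does not depend on the reference frame (Proposition~\ref{prpframe}). Mass oscillations produce the operator~$\sgn\V_m$ on the orthogonal complement of~$\ker\V_m$ (Theorem~\ref{thmmop}). Our main result is that {\em the negative spectral subspace of~$\V_m$ defines a pure, $\Gamma$-invariant Hadamard state} (Corollary~\ref{cormain}). This applies to up to four laser beams (Section~\ref{secex}). For two beams we also show that~$\V_m$ is injective, which gives the strong mass oscillation property with the time integral taken as an improper integral (Theorem~\ref{thmtwo}).

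The proof has two parts. In Sections~\ref{secnf} and~\ref{secgrowth} we show that all Sobolev norms of solutions grow at most linearly in time. The method, a resonant normal form followed by a study of chains of resonances, goes back to Nekhoroshev~\cite{Nek} and Bourgain~\cite{Bour}. We follow the scheme of~\cite{BGMR,BLM}, and a related Diophantine condition for wave equations appears in~\cite{BM}. The lightlike lattice vectors of laser beams need a separate argument. In Sections~\ref{secsig} and~\ref{sechad} we pass from long to {\em infinite} times. We use neither smallness nor a KAM iteration as in~\cite{EK}. The point is that~$\V_m$ measures the velocity of the quasi-energies as the mass varies. Levels with different velocities are rarely close to each other, and modes of large positive and negative frequency move in opposite directions. We make this precise by a virial estimate (Lemma~\ref{lemlevel}) inspired by the level dynamics of Pechukas~\cite{Pech}. The use of an almost-every-parameter argument in Floquet theory goes back to Howland~\cite{How}.

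Two limitations should be stated. The results hold for almost every mass, and we say nothing about the exceptional ones. Moreover, except for two beams we do not prove that~$\ker\V_m$ is trivial. The Hadamard property holds however this kernel is filled.

\section{Preliminaries}\label{secprelim}
We denote the Minkowski inner product by~$\eta(q,x)=q^0t-\vec q\cdot\vec x$. Let~$A$ be a smooth real potential and~$\vec A=(A_1,A_2,A_3)$. The Dirac equation~$(i\slashed\partial+\slashed A-m)\psi=0$ has the Hamiltonian form~$i\partial_t\psi=H\psi$ with
\[ H=h_0+B,\qquad h_0=\alpha\cdot p+m\beta,\qquad B=-A_0-\alpha\cdot\vec A . \]
Here~$\beta=\gamma^0$, $\alpha^j=\gamma^0\gamma^j$, and~$p$ denotes both~$-i\nabla$ and the momentum variable. We set~$\omega=(p^2+m^2)^{1/2}$ and~$\la p\ra=(1+p^2)^{1/2}$. The time evolution operator is~$U(t,t')$, and
\[ \DD X=\partial_tX+i[H,X] \]
is the Heisenberg derivative. Taking Cauchy data at~$t=0$ identifies the solution space~$\Hs_m$ with~$L^2(\R^3,\C^4)$. Its scalar product is~$(\cdot|\cdot)=2\pi\la\cdot,\cdot\ra$. The causal fundamental solution is
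\begin{equation}\label{km}
k_mf=\frac1{2\pi}\int U(0,t)\,\beta f(t)\,dt .
\end{equation}

The space-time inner product is the integral of~$\overline\psi\phi$. On a slab of finite lifetime it is represented, up to a positive factor, by
\[ \V^T_m=\frac1T\int_0^TU(0,t)\,\beta\,U(t,0)\,dt . \]
\begin{Def}
If~$\V^T_m$ converges strongly as~$|T|\to\infty$, the limit~$\V_m$ is called the {\bf mean signature operator}.
\end{Def}
\noindent Without an external field, $\V_m=m\,h_0^{-1}$.

For infinite lifetime, the construction in~\cite{infinite} uses families~$\psi=(\psi_m)$ of solutions. Their Cauchy data are smooth and compactly supported in~$(m,\vec x)$, with~$m$ in an interval~$I$. One sets~$\p\psi=\int\psi_m\,dm$ and~$(\psi|\phi)=\int(\psi_m|\phi_m)\,dm$. We say that the {\em strong mass oscillation property} holds if there are uniformly bounded operators~$\Sig_m$, the {\em fermionic signature operators}, with
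\begin{equation}\label{smop}
\lim_{T\to\infty}\int_{|t|<T}\overline{\p\psi}\,\p\phi\;d^4x=\int_I(\psi_m|\Sig_m\phi_m)\,dm .
\end{equation}
Unlike~\cite{infinite}, we do not require absolute convergence, and~$\Sig_m$ is determined only for almost every~$m$.

From now on~$I\subset(0,\infty)$ is an arbitrary compact interval. Constants are uniform in~$m\in I$ and in time unless stated otherwise.

\section{The Dirac Equation in a Periodic Field and its Normal Form}\label{secnf}
Let~$A$ be periodic under a lattice~$\Gamma$ of rank four. Then
\[ A=\sum_{q\in\Gamma^*}A_q\,e_q,\qquad e_q(x)=e^{-i\eta(q,x)},\qquad \Gamma^*=\{q:\eta(q,\Gamma)\subset2\pi\Z\}. \]
After a gauge transformation the mean of~$A$ vanishes. A {\em null line} is a line spanned by a lightlike vector of~$\Gamma^*$.

\begin{Def}\label{defadm}
The potential is {\bf admissible} if the following hold.
\begin{itemize}
\item[(a)] There are only finitely many null lines.
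\item[(b)] There are~$c,\mu>0$ such that~$|\det(\eta(q_i,q_j))|\ge c\,\max_i|q_i|^{-\mu}$ for all linearly independent~$q_1,\dots,q_d\in\Gamma^*$ whose span is not a null line.
\item[(c)] $\eta(q,A_q)=0$ for every lightlike~$q\in\Gamma^*$.
\end{itemize}
\end{Def}
\noindent For a null line~$\R k$, condition~(b) with~$d=2$ gives
\begin{equation}\label{dioph}
|\eta(k,q)|\ge c\,|q|^{-\mu/2}\qquad\text{for }q\in\Gamma^*\setminus\R k .
\end{equation}

We choose the time axis along a timelike vector of~$\Gamma^*$ which lies in no plane spanned by two null lines. Such directions are dense. Writing the null lines as~$\R(1,e)$, the unit vectors~$\pm e$ are then all distinct. Moreover, $\Gamma$ is generated by a spatial lattice~$\Gamma_0$ and one further vector, whose time component we normalize to one. This vector acts on solutions by the Floquet operator~$\U=\mathsf T\,U(1,0)$, where~$\mathsf T$ is a spatial translation, and
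\begin{equation}\label{floq}
U(t,0)\,\U^j=\mathsf T^j\,U(t+j,0).
\end{equation}
The Bloch decomposition for~$\Gamma_0$ writes~$L^2(\R^3,\C^4)$ as a direct integral of the fibres~$\ell^2(\kappa+\Gamma_0^*,\C^4)$. We mostly work in one fibre, with constants uniform in~$\kappa$. The Sobolev norms are~$\|\phi\|_s=\|\la p\ra^s\phi\|$.

For~$0<\delta\le1$ let~$\A^r_\delta$ be the class of operators~$X=\sum_qe_q\,X_q(p)$ with
\[ |\partial_p^\gamma X_q(p)|\le C_{\gamma,N}\,\la q\ra^{-N}\la p\ra^{r-\delta|\gamma|}\qquad\text{for all }\gamma,N . \]
In all estimates of coefficients, $O(\cdot)$ includes a factor~$\la q\ra^{-N}$ for every~$N$. These operators map~$H^{s+r}$ to~$H^s$, and
\begin{equation}\label{prod}
(XY)_q(p)=\sum_{q'+q''=q}X_{q'}(p+\vec q\,'')\,Y_{q''}(p),\qquad (X^*)_q(p)=X_{-q}(p+\vec q\,)^* .
\end{equation}
Hence orders add under composition, and a commutator gains~$\delta$ if one factor is scalar. Asymptotic sums exist by Borel's lemma. An operator is {\em negligible} if it is bounded from~$H^{-s}$ to~$H^s$ for all~$s$. We write~$\equiv$ for equality up to negligible operators.

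\begin{Lemma}\label{lemconj}
Let~$G=G^*\in\A^g_\delta$, where either~$g<0$, or~$G$ is scalar and~$g<\delta$. Then~$e^{iG}$ is unitary and bounded on every~$H^s$. The substitution~$\psi=e^{iG}\tilde\psi$ transforms a Hamiltonian~$H\in\A^1_\delta$ to
\[ \tilde H\equiv H+\sum_{j\ge0}\frac{(-i\ad_G)^j}{(j+1)!}\,\DD G . \]
\end{Lemma}
\begin{proof}
The commutator~$[G,\la p\ra^s]$ has order at most~$s$. This gives essential self-adjointness and, by Gr\"onwall's lemma, bounds on~$H^s$ for~$e^{i\tau G}$ with~$|\tau|\le1$. We have~$\tilde H=H+\int_0^1e^{-i\tau G}(\DD G)e^{i\tau G}d\tau$. Now apply Taylor's formula. Each~$\ad_G$ lowers the order by a fixed positive amount.
\end{proof}

We first separate the two signs of the frequency. The Foldy--Wouthuysen matrix~$\F=(\omega+\beta h_0)/\sqrt{2\omega(\omega+m)}$ is unitary, and~$\F h_0\F^*=\beta\omega$. The word ``block'' refers to the eigenspaces of~$\beta$.

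\begin{Lemma}\label{lemFW}
Let~$B=B^*\in\A^0_1$, and let~$B_d$ and~$B_o$ be the diagonal and off-diagonal parts of~$\F B\F^*$. There is~$G=G^*\in\A^{-1}_1$ such that~$W=\F^*e^{iG}$ transforms~$h_0+B$ to~$\beta\omega+v$ up to a negligible operator. Here~$v=v^*$ is block diagonal and
\begin{equation}\label{vform}
v=B_d+\frac{\beta}{2\omega}\,B_o^2\mod\A^{-2}_1 .
\end{equation}
\end{Lemma}
\begin{proof}
For off-diagonal~$X=X^*\in\A^r_1$ let~$G_X$ be the symmetric part of~$i\beta X/2\omega$. Then~$i[\beta\omega,G_X]=-X$ modulo~$\A^{r-1}_1$. We start with~$G=G_{B_o}$. By Lemma~\ref{lemconj}, the new off-diagonal part has order~$-1$, and the new diagonal part is~$\beta\omega+B_d+\frac i2[B_o,G]$ modulo~$\A^{-2}_1$. This gives~\eqref{vform}. If the off-diagonal part~$X$ has order~$-j$, adding~$G_X$ to~$G$ changes the Hamiltonian by~$-X$ modulo~$\A_1^{-j-1}$. We iterate and sum asymptotically.
\end{proof}

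Applying this lemma to the Dirac Hamiltonian, we define the orthogonal projections~$P_\pm(t)=\frac12W(1\pm\beta)W^*$. They are $\Gamma$-periodic and bounded on every~$H^s$. Moreover,
\begin{equation}\label{Ppm}
\DD P_\pm\equiv0,\qquad P_\pm-\tfrac12(1\pm h_0/\omega):H^{-1}\to L^2\ \text{ is bounded}.
\end{equation}

Near the null lines we need more precise information. For a null line spanned by~$k=(1,e)$, the subscript~$\perp$ denotes the component orthogonal to~$e$.

\begin{Lemma}\label{lemgauge}
Let~$A$ be admissible. There is a unitary transformation, bounded with its inverse on every~$H^s$, which takes~$H$ to~$\beta\omega+v$ up to a negligible operator. Here~$v\in\A^0_1$ is block diagonal, and each block is scalar modulo~$\A^{-1}_1$. For every null line there is a smooth $\Gamma$-periodic function~$a$ with values in~$e^\perp$ such that, in the block~$\beta=\pm1$ and for large~$p$ in a conic neighborhood of~$\pm e$,
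\begin{align}
v_q(p)&=O\big(\la p_\perp\ra/|p|\big)&&\text{for all }q,\label{v1}\\
\pm v_q(p)&=\frac{(|a|^2-2p_\perp\cdot a)_q}{2|p|}+O\big(\la p_\perp\ra^2/|p|^2\big)&&\text{for }q\in\R k.\label{v2}
\end{align}
\end{Lemma}
\begin{proof}
By~(c) and~\eqref{dioph} there is a smooth real periodic function~$\vartheta_k$ with~$k^j\partial_j\vartheta_k=k^jA_j$. Choose real symbols~$\chi_k(p)$ of order zero with disjoint supports, equal to one for large~$p$ in cones around~$\pm e$. We apply Lemma~\ref{lemconj} to the symmetric part of~$\sum_k\vartheta_k\chi_k(p)$. Modulo~$\A_1^{-1}$, the new potential is
\[ B+\sum_k(\partial_t\vartheta_k+\alpha\cdot\nabla\vartheta_k)\,\chi_k(p). \]
In smaller cones around~$\pm e$ the generator has the coefficients of multiplication by~$\vartheta_k$, up to rapidly decaying terms. There the new potential therefore agrees to all orders with that of~$A-d\vartheta_k$. So in these cones we may assume that~$A_0=-e\cdot\vec A$, and we set~$a=\vec A_\perp$.

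Now we apply Lemma~\ref{lemFW}. For~$b\in\R^3$, the diagonal part of~$\F(p)(\alpha\cdot b)\F(p)^*$ is~$\beta\,b\cdot p/\omega$. Its off-diagonal part has the square~$|b|^2-(b\cdot p/\omega)^2$. Hence the blocks of~$v$ are scalar to leading order. In the cone around~$\pm e$, the leading term is
\[ \vec A_q\cdot(e\mp p/\omega)=\mp\,a_q\cdot p_\perp/|p|+O(\la p_\perp\ra^2/|p|^2), \]
which gives~\eqref{v1}. The matrix~$\F$ is homogeneous of degree zero in~$(p,m)$, so Euler's identity yields~$e\cdot\nabla_p\F=O(\la p_\perp\ra/|p|^2)$. For~$q\in\R k$ we may thus replace~$\F(p+\vec q\,)$ by~$\F(p)$ in~$B_d$. Finally, the second term in~\eqref{vform} is~$\pm|a|^2/2|p|+O(\la p_\perp\ra/|p|^2)$. This proves~\eqref{v2}.
\end{proof}

We now consider the block~$\omega+v$. The other block is treated in the same way, with~$\omega$ replaced by~$-\omega$ and the cone around~$e$ replaced by that around~$-e$. We fix~$\nu=1/10$ and~$\delta=1-\nu$, and set
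\[ d_q(p)=q^0-\omega(p+\vec q\,)+\omega(p),\qquad\bar p=p+\vec q/2 . \]
Let~$\chi$ be an even cutoff function, equal to one on~$[-1,1]$ and supported in~$[-2,2]$. For~$X\in\A^r_\delta$ we define
\[ X^\res_q=\chi\big(\la\bar p\ra^\nu d_q\big)X_q,\qquad (G^X)_q=-i\,(X_q-X_q^\res)/d_q . \]
Each $p$-derivative of~$\la\bar p\ra^\nu d_q$ gains a factor~$\la p\ra^{-\delta}$, at the cost of a power of~$\la q\ra$. Thus~$X^\res\in\A^r_\delta$ and~$G^X\in\A^{r+\nu}_\delta$. By~\eqref{prod} both are symmetric if~$X$ is, and
\begin{equation}\label{homol}
\partial_tG^X+i[\omega,G^X]=X^\res-X .
\end{equation}
We write~$v=v_0+v_1$, where~$v_0=\frac12\mathrm{tr}\,v$ is scalar and~$v_1\in\A^{-1}_1$.

\begin{Lemma}\label{lemnf}
For every~$s>0$ there is a unitary transformation, bounded with its inverse on all Sobolev spaces, which takes~$\omega+v$ to~$\omega+Z$ up to an operator bounded from~$L^2$ to~$H^s$. Here~$Z=Z^*$, the coefficient~$Z_q$ vanishes where~$|d_q|>2\la\bar p\ra^{-\nu}$, and
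\begin{equation}\label{Zform}
Z=(v+Y)^\res\mod\A_\delta^{-2+5\nu},\qquad Y=\tfrac i2\big[v_0+v_0^\res,G^{v_0}\big]\in\A_\delta^{-1+2\nu}.
\end{equation}
\end{Lemma}
\begin{proof}
The operator~$G^{v_0}$ is scalar of order~$\nu$, so commutation with it lowers orders by~$1-2\nu$. By Lemma~\ref{lemconj} and~\eqref{homol}, it transforms~$\omega+v$ to~$\omega+v_0^\res+v_1+Y$ modulo~$\A_\delta^{-2+4\nu}$.

Suppose that the Hamiltonian is~$\omega+Z+X$, where~$Z-v_0^\res\in\A_\delta^{-1+2\nu}$ and~$X\in\A_\delta^r$ with~$r\le-1+2\nu$. Then~$G^X$ transforms it to~$\omega+Z+X^\res+X'$. The terms of~$X'$ are commutators of~$G^X$ with~$v_0^\res$ or with operators of order at most~$-1+2\nu$. Hence~$X'\in\A_\delta^{r-1+3\nu}$. Finitely many such steps give the result.
\end{proof}

\section{Slow Growth of Sobolev Norms}\label{secgrowth}
\begin{Thm}\label{thmgrowth}
If~$A$ is admissible, then for every~$s\in\Z$,
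\begin{equation}\label{growth}
\|U(t,t')\phi\|_s\le C_s\,\la t-t'\ra\,\|\phi\|_s .
\end{equation}
\end{Thm}
\noindent It is essential that the power of~$\la t-t'\ra$ does not depend on~$s$.

We fix a small~$\sigma>0$ and then a large~$R$. A pair~$(p,q)$ with~$q\ne0$ is a {\em link} between~$p$ and~$p+\vec q$ if
\[ |p|,\ |p+\vec q\,|\ge R,\qquad |q|\le\la\bar p\ra^\sigma,\qquad|d_q(p)|\le2\la\bar p\ra^{-\nu}. \]
This notion is symmetric in the two endpoints. We replace~$Z_q(p)$ by zero unless~$q=0$ or~$(p,q)$ is a link. This changes~$Z$ by a negligible operator. Afterwards, $\omega+Z$ preserves each connected component of the graph formed by the links. With~$P=(\omega(p),p)$ we have~$d_q(p)=\eta(q,P)/\omega+O(|q|^2/|p|)$. So every link satisfies
\begin{equation}\label{link}
|\eta(q,P)|\le C\,|p|^{1-\nu}.
\end{equation}

\begin{Lemma}\label{lemchain}
Every component is of one of the following two types.
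\begin{itemize}
\item[(i)] None of its links lies in a null line. Then its diameter is at most~$|p|^{1-\nu/2}$ for each of its points~$p$.
\item[(ii)] All its links lie in one null line~$\R(1,e)$. Then each of its points satisfies~$|p/\omega-e|\le C|p|^{-\nu/2}$.
\end{itemize}
\end{Lemma}
\begin{proof}
If~$p$ has a link in~$\R k$ with~$k=(1,e)$, then~\eqref{link} gives~$\omega-e\cdot p\le C|p|^{1-\nu}$. Hence~$|P/\omega-k|\le C|p|^{-\nu/2}$. Any link~$q$ at~$p$ then satisfies~$|\eta(k,q)|\le C|p|^{\sigma-\nu/2}$. By~\eqref{dioph} this forces~$q\in\R k$. So there are only the two types.

For~(i), consider a chain~$p_0,\dots,p_J$ of linked points in the annulus~$\lambda/2\le|p|\le2\lambda$. Let~$L$ be the span of its links~$q_j$, and let~$d=\dim L$. We show by induction on~$d$ that the diameter of the chain is at most~$\Delta_d=\lambda^{1-\nu+C_d\sigma}$, where~$C_0=0$ and the~$C_d$ are increasing and depend only on~$\mu$.

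We may assume that the diameter exceeds~$2\Delta_{d-1}$. From any~$p_j$ we can then walk along the chain until we first leave the ball of radius~$\Delta_{d-1}$ around~$p_j$. By the induction hypothesis, the links passed on the way span~$L$. By~\eqref{link} they satisfy~$|\eta(q,P_j)|\le C\lambda^\sigma\Delta_{d-1}$. Condition~(b) shows that~$\eta$ is non-degenerate on~$L$. By Cramer's rule, the $\eta$-orthogonal projection onto~$L$ satisfies
\[ \|\pr_L\|\le\lambda^{C\sigma},\qquad|\pr_LP_j|\le\Delta:=\lambda^{C\sigma}\Delta_{d-1}\quad\text{for all }j . \]
For~$i<j$ let~$w=q_i+\dots+q_{j-1}\in L$. Then~$P_j-P_i=w+(\rho,\vec0\,)$ for some~$\rho\in\R$. The identity~$\eta(P_j-P_i,P_j+P_i)=0$ gives~$|\rho|\le C|w|\Delta/\lambda$. Applying~$\pr_L$, we obtain
\[ |w|\le2\Delta+C\lambda^{C\sigma-1}\Delta\,|w|, \]
and so~$|w|\le4\Delta$. This completes the induction.

For small~$\sigma$ we have~$\Delta_4\ll\lambda^{1-\nu/2}$. Therefore a chain starting at~$|p|=\lambda$ never leaves the annulus, and~(i) follows.
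\end{proof}

Components of type~(ii) may be infinite. On them we use a conservation law.

\begin{Lemma}\label{lemnull}
Let~$\Omega$ be the union of the components of type~(ii) for one null line. On~$\ell^2(\Omega)$, the evolution generated by~$\omega+Z$ is bounded on every~$H^s$, uniformly in time.
\end{Lemma}
\begin{proof}
On~$\Omega$ only modes~$q\in\R(1,e)$ occur. Hence the evolution from time zero is~$e^{-it\,e\cdot p}e^{-it\K}$, where
\[ \K=\omega-e\cdot p+Z|_{t=0} \]
commutes with~$p_\perp$. Let~$M=\la p_\perp\ra^{-2}|p|^{1/2}\K|p|^{1/2}$. We claim that for~$q\in\R k$ and~$p,\,p+\vec q\in\Omega$,
\begin{equation}\label{Mform}
M_q(p)=\frac{(m^2+|p_\perp-a|^2)_q}{2\la p_\perp\ra^2}+O(|p|^{-\nu}).
\end{equation}
First, on~$\Omega$ we have~$\omega-e\cdot p=\frac{m^2+p_\perp^2}{2|p|}\,(1+O(|p|^{-\nu}))$. Modes with~$|q|>\la\bar p\ra^\sigma$ only contribute to the error. For the other modes we distinguish two cases.

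If~$\la p_\perp\ra\ge|p|^{2\nu}$, then~\eqref{v1} and~\eqref{Zform} give~$Z_q=O(\la p_\perp\ra/|p|)$. So~$Z$ and the terms involving~$a$ only contribute to the error in~\eqref{Mform}.

If~$\la p_\perp\ra\le|p|^{2\nu}$, then the resonance cutoff equals one for~$q\in\R k$. Moreover, by~\eqref{v1}, all coefficients of~$v_0$, $v_0^\res$ and~$G^{v_0}$ at~$p$ are~$O(|p|^{-1+3\nu})$. By~\eqref{prod}, $Y_q(p)$ is a sum of products of such a coefficient with a difference in~$p$ of another one. These differences are~$O(|p|^{-1+2\nu})$. Hence~$Z_q=v_q+O(|p|^{-2+5\nu})$, and~\eqref{v2} gives~\eqref{Mform}.

For fixed~$p_\perp$, the main term in~\eqref{Mform} is the compression to~$\Omega$ of a multiplication operator. It multiplies by the average of~$(m^2+|p_\perp-a|^2)/2\la p_\perp\ra^2$ along the lines parallel to~$k$. This function is bounded below by a positive constant. For large~$R$ we conclude that~$M\ge c>0$.

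By~\eqref{Mform}, all iterated commutators of~$M$ with~$p$ are bounded. The same then holds for~$M^{-1}$, so~$M^{\pm1}$ are bounded on every~$H^s$. Therefore
\[ \la p_\perp\ra^{-2}\K=|p|^{-1/2}M|p|^{-1/2} \]
is an isomorphism from~$H^s$ to~$H^{s+1}$. Since it commutes with~$e^{-it\K}$, its powers give conserved norms equivalent to~$\|\cdot\|_{-n}$ for~$n\in\mathbb N$. Duality and interpolation finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgrowth}]
On the components of type~(i), the maximum of~$\la p\ra$ over the component is a conserved weight comparable to~$\la p\ra$. Together with Lemma~\ref{lemnull}, this shows that the evolution of~$\omega+Z$ is uniformly bounded on~$H^s$. The same holds in the lower block, where~$-\K$ takes the place of~$\K$. The remainders in Lemmas~\ref{lemgauge} and~\ref{lemnf} map~$L^2$ to~$H^s$. Duhamel's formula and unitarity thus give~\eqref{growth} for~$s>0$. For~$s<0$ it follows by duality.
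\end{proof}

\section{The Fermionic Signature Operator}\label{secsig}
In Sections~\ref{secsig}--\ref{sechad}, $A$ is any smooth periodic potential for which~\eqref{growth} holds on every compact mass interval. Admissibility is not used again.

We begin with a lemma on matrices. It says that, for most masses, levels which are close to each other move with nearly the same velocity and are nearly uncoupled.

\begin{Lemma}\label{lemlevel}
Let~$\U(m)$ be a smooth family of unitary $\n\times\n$ matrices with~$\U'=-i\,\U Q$ and~$\|Q\|,\|Q'\|\le1$. Let~$0<\varepsilon\le1$. Then there is a function~$\varrho\ge0$ with~$\int_I\varrho\,dm\le C\n^2\varepsilon$ such that, in any orthonormal eigenbasis of~$\U(m)$ with eigenvalues~$e^{-i\theta_j}$,
\[ \sum_{i\ne j,\ |\theta_i-\theta_j|\le\varepsilon}\big(|Q_{ij}|^2+|Q_{ii}-Q_{jj}|^2\big)\le\varrho(m). \]
Here distances are taken modulo~$2\pi$.
\end{Lemma}
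\begin{proof}
The family~$\mathcal U=\U\otimes\overline\U$ satisfies~$\mathcal U'=-i\,\mathcal U\mathcal Q$ with~$\mathcal Q=Q\otimes1-1\otimes\overline Q$. Its eigenvectors are labelled by pairs~$a=(i,j)$, with eigenphases~$\theta_a=\theta_i-\theta_j$. We set
\[ \varrho=\sum_{|\theta_a|,|\theta_b|\le\varepsilon}|\mathcal Q_{ab}|^2, \]
which is independent of the basis. For~$i\ne j$ we have~$\mathcal Q_{(i,j),(j,j)}=Q_{ij}$ and~$\mathcal Q_{(i,j),(i,j)}=Q_{ii}-Q_{jj}$. This gives the pointwise bound.

Choose a smooth $2\pi$-periodic function~$g$ with~$g(\theta)=\theta/\varepsilon$ on~$[-\varepsilon,\varepsilon]$, with~$|g|\le2$ and~$g'\ge-1$. We regard it as a function of~$e^{-i\theta}$ and set~$\Phi=\Tr(g(\mathcal U)\mathcal Q)$. Then~$|\Phi|\le4\n^2$. The formula for the derivative of a matrix function gives
\[ \partial_m\,g(\mathcal U)_{ab}=\frac{g(\theta_a)-g(\theta_b)}2\Big(\cot\frac{\theta_a-\theta_b}2-i\Big)\mathcal Q_{ab}, \]
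where the right side is~$g'(\theta_a)\mathcal Q_{ab}$ if the eigenvalues coincide. The imaginary part of the prefactor is antisymmetric in~$a,b$ and drops out of the trace. Hence
\[ \Phi'=\Tr(g(\mathcal U)\mathcal Q')+\sum_{a,b}\frac{g(\theta_a)-g(\theta_b)}2\cot\frac{\theta_a-\theta_b}2\;|\mathcal Q_{ab}|^2 . \]
Choosing representatives with~$|\theta_a-\theta_b|\le\pi$, we see that the coefficient of~$|\mathcal Q_{ab}|^2$ is always at least~$-1$. If~$|\theta_a|,|\theta_b|\le\varepsilon$, it is at least~$1/2\varepsilon$. Thus~$\Phi'\ge\varrho/2\varepsilon-C\n^2$. Integration over~$I$ gives the claim.
\end{proof}

We apply this in a fibre to a finite-dimensional truncation. Let~$\Lambda$ run through the powers of two. The projection~$1_\Lambda$ onto~$\la p\ra\le\Lambda$ has rank~$\n\le C\Lambda^3$. We fix an integer~$K\ge8$, on which constants may depend.

\begin{Lemma}\label{lemcluster}
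For every~$\kappa$ and~$\Lambda$ there is a set~$\mathcal E_\Lambda\subset I$ of measure at most~$C\Lambda^{6-K}$ with the following property. For~$m\notin\mathcal E_\Lambda$ there are at most~$\n$ mutually orthogonal projections~$F_c$ with sum~$1_\Lambda$, numbers~$v_c\in[-1,1]$, and functions~$f_c$ on the unit circle with
\begin{equation}\label{fc}
|f_c|\le1,\qquad\sum_j\la j\ra^2|\hat f_c(j)|\le C\Lambda^{14K}.
\end{equation}
For all~$s\in\mathbb N$ and~$\Lambda^{5K}\le|T|\le(2\Lambda)^{5K}$ they satisfy
\begin{align}
\Big\|\V^T\phi-\sum_cv_cF_c\phi\Big\|&\le C\Lambda^{-K}\|\phi\|+C_s\Lambda^{15K-s}\|\phi\|_s,\label{app1}\\
\|f_c(\U)\phi-F_c\phi\|&\le C_s\Lambda^{14K-s}\|\phi\|_s .\label{app2}
\end{align}
\end{Lemma}
\begin{proof}
We mark by a tilde the objects belonging to the Hamiltonian~$1_\Lambda H1_\Lambda$. Duhamel's formula and~\eqref{growth} give
\begin{equation}\label{gal}
\|U(t,t')\phi-\tilde U(t,t')1_\Lambda\phi\|\le C_s\la t-t'\ra^2\Lambda^{-s}\|\phi\|_s .
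\end{equation}
Using this twice, together with~\eqref{growth}, we get
\begin{equation}\label{gal2}
\|\V^T\phi-\tilde\V^T1_\Lambda\phi\|\le C_s\la T\ra^3\Lambda^{-s}\|\phi\|_s .
\end{equation}

Since~$\partial_mH=\beta$, the matrices~$\tilde\U$ satisfy the hypotheses of Lemma~\ref{lemlevel} with~$Q=\tilde\V^1$. We take~$\varepsilon=\Lambda^{-3K}$ and~$\mathcal E_\Lambda=\{\varrho>\Lambda^{-2K}\}$. Chebyshev's inequality gives the bound on the measure.

Let~$m\notin\mathcal E_\Lambda$. We group the eigenphases of~$\tilde\U$ into clusters by joining any two at distance at most~$\varepsilon/\n$. Each cluster has diameter at most~$\varepsilon$. Let~$F_c$ be its spectral projection and~$v_c$ one of the diagonal entries of~$Q$ in it. Then~$\|F_cQF_c-v_cF_c\|\le2\Lambda^{-K}$.

By~\eqref{floq}, up to an error~$C/|T|$, the matrix~$\tilde\V^T$ is the average of~$\tilde\U^{-j}Q\tilde\U^j$ over the integers between~$0$ and~$T$. Summing the geometric series shows that its part between different clusters has Hilbert--Schmidt norm at most~$C\n^{3/2}/(\varepsilon|T|)\le C\Lambda^{-K}$. With~\eqref{gal2}, this proves~\eqref{app1}.

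Finally, $F_c=f_c(\tilde\U)$ for a function with~$|f_c|\le1$ and~$\|f_c\|_{C^4}\le C(\n/\varepsilon)^4$. This gives~\eqref{fc}, and~\eqref{app2} follows from~\eqref{gal}.
\end{proof}

\begin{Thm}\label{thmV}
For almost every~$m>0$ the mean signature operator~$\V_m$ exists and commutes with the action of~$\Gamma$. In a fibre, if~$m$ lies outside~$\mathcal E^*_\Lambda=\bigcup_{\Lambda'\ge\Lambda}\mathcal E_{\Lambda'}$, then~\eqref{app1} holds for~$s>15K$ with~$\V^T$ replaced by~$\V$.
\end{Thm}
\begin{proof}
Let~$m\notin\mathcal E^*_\Lambda$ and~$s>15K$. The ranges of~$T$ in~\eqref{app1} for consecutive values of~$\Lambda'$ overlap, and the right sides form geometric series. Hence~$\V^T\phi$ converges for~$\phi\in H^s$, with the stated estimate. As~$\|\V^T\|\le1$, the convergence is strong.

The measure of~$\mathcal E^*_\Lambda$ is at most~$C\Lambda^{6-K}$. So in every fibre the limit exists for almost every~$m$. The operators~$\V^T$ are measurable in~$(m,\kappa)$. Fubini's theorem and dominated convergence thus give strong convergence on~$L^2(\R^3,\C^4)$ for almost every~$m$. The limit is fibred, and it commutes with~$\U$ because~$\|\U^*\V^T\U-\V^T\|\le2/|T|$.
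\end{proof}

\begin{Prp}\label{prpframe}
If the mean signature operators~$\V$ and~$\V'$ exist in two inertial frames, then~$\sgn\V=\sgn\V'$.
\end{Prp}
\begin{proof}
Let~$n'$ be the unit normal of the second frame. Choose~$0\le g\in C^\infty_0(\R)$ with integral one, and set~$g_T=g(t/T)$. We define operators on~$\Hs_m$ by
\[ (\psi|X_T\phi)=\frac{2\pi}T\int g_T\,\overline\psi\phi\,d^4x,\qquad(\psi|N_T\phi)=\frac{2\pi}T\int g_T\,\overline\psi\slashed n'\phi\,d^4x . \]
Then~$X_T\to\V$ weakly. By current conservation, $0<c\le N_T\le C$. In the second frame,
\[ (\psi|(X_T-N_T\V')\phi)=\frac{2\pi}T\int\big\la U'(0,t')\,g_T\psi(t'),\,\big(U'(0,t')\beta U'(t',0)-\V'\big)\phi\big\ra\,dt'. \]
If~$\psi$ is spatially compact, the first entry vanishes for~$|t'|\ge CT$, and its derivative is~$O(1/T)$. The second entry has a primitive which is~$o(t')$. Integrating by parts, we see that the expression tends to zero.

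So~$\V=N\V'$ for a weak limit point~$N\ge c$ of~$N_T$. Taking adjoints shows that~$N$ commutes with~$\V'$. This gives the claim.
\end{proof}

Next we relate~$\V_m$ to mass oscillations. Let~$\V$ be the direct integral of the~$\V_m$.

\begin{Thm}\label{thmmop}
The integral in~\eqref{smop} equals~$(\psi|\Sig^T\phi)$ for operators with~$\|\Sig^T\|\le1$, and
\[ \lim_{T\to\infty}\Sig^T\phi=(\sgn\V)\,\phi\qquad\text{for all }\phi\perp\ker\V . \]
If~$\V_m$ is injective for almost every~$m$, the strong mass oscillation property therefore holds with~$\Sig_m=\sgn\V_m$. Whenever this property holds, $\Sig_m$ agrees with~$\sgn\V_m$ on~$(\ker\V_m)^\perp$ for almost every~$m$.
\end{Thm}
\begin{proof}
We let~$m$ range over~$\R$. Conjugation by~$\gamma^5$ shows that~$\V_m$ also exists for almost every~$m<0$. Set~$\Psi=(2\pi)^{-1/2}\int e^{im\tau}\psi_m\,dm$, and define~$\Phi$ likewise. These functions solve~$\partial_t\Psi=-iH|_{m=0}\Psi-\beta\partial_\tau\Psi$. Hence
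\[ \frac d{dt}\int\sgn(\tau)\,\la\Psi,\Phi\ra\,d\tau=2\la\Psi,\beta\Phi\ra|_{\tau=0}=\frac1\pi\la\p\psi,\beta\,\p\phi\ra . \]
Multiplication by~$\tau$ corresponds to~$i\partial_m$, and
\[ \tau_T:=U(0,T)\,i\partial_m\,U(T,0)=i\partial_m+T\V^T . \]
Integrating over~$t$ gives~$\Sig^T=\frac12(\sgn\tau_T-\sgn\tau_{-T})$. On smooth compactly supported data, $\tau_T/T\to\V$ as~$|T|\to\infty$. This implies strong resolvent convergence~\cite[Theorem~VIII.25]{RS}. Therefore~$\sgn(\tau_T/T)\to\sgn\V$ strongly on~$(\ker\V)^\perp$.
\end{proof}

\section{The Fermionic Projector and Quantum States}\label{secquant}
Let~$m$ be such that~$\V_m$ exists, and let~$E$ be an orthogonal projection on~$\Hs_m$ with
\begin{equation}\label{Ebetween}
\chi_{(-\infty,0)}(\V_m)\le E\le\chi_{(-\infty,0]}(\V_m).
\end{equation}
We define the {\em fermionic projector} as~$P=-E\,k_m$. Its kernel~$\mathcal P$ is the bi-solution of the Dirac equation given by
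\begin{equation}\label{kernel}
\mathcal P(\overline f\otimes g)=-(k_mf\,|\,E\,k_mg).
\end{equation}
By Araki's construction~\cite{Araki}, applied as in~\cite[Theorem~1.4]{FMR}, $-\mathcal P$ is the two-point distribution of a pure quasi-free state.

The choice~$E=\chi_{(-\infty,0)}(\V_m)$ defines the {\em FP state}. It is gauge covariant and $\Gamma$-invariant, and by Proposition~\ref{prpframe} it does not depend on the frame. If the strong mass oscillation property holds, Theorem~\ref{thmmop} shows that~$E=\chi_{(-\infty,0)}(\Sig_m)$ also satisfies~\eqref{Ebetween}.

\section{Hadamard Form of the Fermionic Projector}\label{sechad}
We use the convention that~$e^{-i\eta(\xi,x)}$ has momentum~$\xi$. The wave front set of the causal fundamental solution is (see~\cite{SV} and~\cite[Section~8]{wave})
\[ \WF k_m=\{(x,\xi,y,-\xi):\ \xi\ne0\text{ lightlike},\ y-x\in\R\xi\}. \]
A kernel is {\em of Hadamard form} if its wave front set is the part of this set with~$\xi^0<0$.

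\begin{Thm}\label{thmH}
Assume~\eqref{growth}. For almost every~$m>0$ and every~$E$ satisfying~\eqref{Ebetween}, the kernel~$\mathcal P$ is of Hadamard form.
\end{Thm}
\noindent Combining this with Theorems~\ref{thmgrowth} and~\ref{thmV}, we obtain our main result.
\begin{Corollary}\label{cormain}
For every admissible potential and almost every mass, the FP state exists and is a pure, quasi-free, $\Gamma$-invariant Hadamard state.
\end{Corollary}

The proof of the theorem fills the rest of this section. We first show that at high momentum the time average of~$\beta$ has the sign of the frequency.

\begin{Lemma}\label{lempos}
For every solution~$\psi(t)=U(t,0)\phi$ and~$T>0$,
\[ \pm\la\phi,\V^T\phi\ra\ge\frac1T\int_0^T\Big(m\|\omega^{-1/2}\psi\|^2-C\|\psi\|_{-1}^2-C\|P_\mp\psi\|^2\Big)dt-\frac CT\|\phi\|^2 . \]
\end{Lemma}
\begin{proof}
The operator~$h=h_0-\alpha\cdot\vec A$ satisfies~$h\beta+\beta h=2m$ and~$|h|\ge m$. Moreover, $\DD h=\alpha\cdot(\nabla A_0-\partial_t\vec A)$ is bounded, and~$\DD\beta=2i(h\beta-m)$. Therefore
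\[ \beta=m\,h^{-1}-\tfrac i2\,h^{-1}(\DD h)\,h^{-1}\beta-\tfrac12\,\DD(ih^{-1}\beta). \]
The time average of the last term is~$O(1/T)$. Since~$h^{-1}$ maps~$H^{-1}$ to~$L^2$, the expectation values of the middle term and of~$h^{-1}-h_0^{-1}$ are bounded by~$C\|\psi\|_{-1}^2$. Finally, $\pm h_0^{-1}=\omega^{-1}-\omega^{-1}(1\mp h_0/\omega)$, and we apply~\eqref{Ppm}.
\end{proof}

The next lemma is the central step. Let~$E_+=\chi_{[0,\infty)}(\V_m)$ and~$E_-=\chi_{(-\infty,0]}(\V_m)$.

\begin{Lemma}\label{lemkey}
Let~$u$ be a unit vector in a fibre which is supported at a single momentum~$p$. Then for every~$N$,
\[ \int_I\|E_\mp P_\pm(0)\,u\|^2\,dm\le C_N\la p\ra^{-N}. \]
\end{Lemma}
\begin{proof}
We treat the upper signs; the other case is symmetric. Let~$\lambda=\la p\ra$ be large, and choose~$\lambda^2\le\Lambda<2\lambda^2$. The vector~$\phi=P_+(0)u$ satisfies~$\|\phi\|_s\le C_s\lambda^s$ for all~$s\in\Z$. Fix~$K$, let~$m\notin\mathcal E^*_\Lambda$, and set~$T=\Lambda^{5K}$ and~$\phi_c=f_c(\U)\phi$. Since~$s$ is arbitrary in~\eqref{app2},
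\begin{equation}\label{split}
\phi_c=F_c\phi+O(\lambda^{-\infty}),\qquad\phi=\sum_c\phi_c+O(\lambda^{-\infty}).
\end{equation}

Let~$\psi_c(t)=U(t,0)\phi_c$ for~$0\le t\le T$. By~\eqref{floq}, it is a superposition of translates of~$U(t+j,0)\phi$ with coefficients~$\hat f_c(j)$. Thus~\eqref{growth} and~\eqref{fc} give
\begin{equation}\label{loc}
\|\psi_c(t)\|_s\le C_s\Lambda^{19K}\lambda^s\qquad\text{for all }s\in\Z .
\end{equation}
Up to~$O(\lambda^{-\infty})$, the momenta of~$\psi_c(t)$ therefore lie between~$\lambda^{1/2}$ and~$\Lambda$. Next, since~$\DD P_-$ is negligible and~$P_-(0)\phi=0$,
\[ \|P_-(t')U(t',0)\phi\|\le C_s\la t'\ra^2\|\phi\|_{-s}\qquad\text{for all }t' . \]
As~$P_-$ is periodic, it follows that~$P_-(t)\psi_c(t)=O(\lambda^{-\infty})$. Lemma~\ref{lempos} now yields a constant~$c_0>0$ with
\begin{equation}\label{lower}
\la\phi_c,\V^T\phi_c\ra\ge2c_0\Lambda^{-1}\|\phi_c\|^2-C\Lambda^{-K}.
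\end{equation}

On the other hand, \eqref{app1}, Theorem~\ref{thmV}, \eqref{split} and~\eqref{loc} show that
\[ \|(\V^T-v_c)\phi_c\|+\|(\V-v_c)\phi_c\|\le C\Lambda^{-K}. \]
If~$v_c\ge c_0/\Lambda$, the spectral theorem gives~$\|E_-\phi_c\|\le C\Lambda^{1-K}$. If~$v_c<c_0/\Lambda$, then~\eqref{lower} gives~$\|\phi_c\|^2\le C\Lambda^{1-K}$. Summing over the at most~$C\Lambda^3$ clusters, we find
\[ \|E_-\phi\|^2\le C\Lambda^{7-K}\qquad\text{for }m\notin\mathcal E^*_\Lambda . \]
The set~$\mathcal E^*_\Lambda$ has measure at most~$C\Lambda^{6-K}$, and on it we use~$\|E_-\phi\|\le1$. Since~$K$ is arbitrary, the lemma follows.
\end{proof}

\begin{Lemma}\label{lemsmooth}
For almost every~$m$, every~$s$ and every compact set in~$\R^3$ there is a constant~$C$ such that
\[ \|E_\mp P_\pm(0)\,g\|\le C\,\|g\|_{-s} \]
for all~$g\in L^2(\R^3,\C^4)$ supported in that set.
\end{Lemma}
\begin{proof}
Let~$b_s(\kappa)$ be the Hilbert--Schmidt norm of~$E_\mp P_\pm(0)\la p\ra^s$ in the fibre~$\kappa$. By Lemma~\ref{lemkey}, $b_s^2$ is integrable in~$(m,\kappa)$. So for almost every~$m$ it is integrable in~$\kappa$ for all~$s\in\mathbb N$. Moreover,
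\[ \|E_\mp P_\pm(0)g\|^2\le C\int b_s(\kappa)^2\,d\kappa\;\sup_\kappa\sum_{p\in\kappa+\Gamma_0^*}\la p\ra^{-2s}|\hat g(p)|^2 . \]
We may write~$\hat g$ as the convolution of~$\hat g$ with a fixed Schwartz function. This bounds the supremum by~$C\|g\|_{-s}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmH}]
Let~$f$ be a test spinor and~$f_\xi=e^{-i\eta(\xi,x)}f$, with~$\xi$ in a small cone around a future-directed lightlike vector. We claim that~$E_-k_mf_\xi$ decays rapidly in~$\xi$.

By~\eqref{km}, the data~$k_mf_\xi$ are supported in a fixed compact set and have $H^{-s}$-norm~$O(|\xi|^{-s})$. So~$E_-P_+(0)k_mf_\xi$ decays rapidly by Lemma~\ref{lemsmooth}.

Let~$U_-$ be the evolution of the lower block~$-\omega+v$ in Lemma~\ref{lemFW}. Up to a rapidly decaying error, $W(0)^*P_-(0)k_mf_\xi$ equals
\[ \int e^{-i\xi^0t}\,U_-(0,t)\,g_\xi(t)\,dt , \]
where~$g_\xi$ has compact support in~$t$ and all its time derivatives are bounded in~$L^2$, uniformly in~$\xi$. We have
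\[ i\partial_t\big(e^{-i\xi^0t}U_-(0,t)\big)=e^{-i\xi^0t}U_-(0,t)\,L,\qquad L=\xi^0+\omega-v . \]
For large~$\xi^0$, the inverse~$L^{-1}$ and its time derivatives are~$O(1/\xi^0)$. Repeated integration by parts gives rapid decay. This proves the claim.

In the same way, $E_+k_mf_\xi$ decays rapidly near past-directed lightlike vectors.

Now let~$(x,\xi,y,-\zeta)\in\WF\mathcal P$. Since~$\mathcal P$ is a bi-solution, each of~$\xi$ and~$\zeta$ is lightlike or zero. As~$E\le E_-$ and~$k_mf_\xi$ is bounded in~$L^2$, equation~\eqref{kernel} and the Cauchy--Schwarz inequality show that neither is future-directed. The kernel~$\mathcal P+k_m$ is obtained by replacing~$-E$ with~$1-E\le E_+$. So in its wave front set neither~$\xi$ nor~$\zeta$ is past-directed. The two wave front sets are thus disjoint, and their union must be~$\WF k_m$. This proves the theorem.
\end{proof}

\section{Example: Crossing Laser Beams}\label{secex}
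A superposition of~$r$ periodic plane waves is a potential
\begin{equation}\label{beams}
A(x)=\sum_{j=1}^rA^{(j)}\big(\eta(k_j,x)\big),\qquad\eta(k_j,A^{(j)})=0 .
\end{equation}
Here the~$k_j$ are linearly independent future-directed lightlike vectors, and the~$A^{(j)}$ are smooth and $2\pi$-periodic. These potentials solve the vacuum Maxwell equations. Amplitudes, wave forms and polarizations are arbitrary.

\begin{Prp}\label{prpgen}
For almost every lattice~$\Gamma$, every smooth $\Gamma$-periodic potential is admissible. The potentials~\eqref{beams} are admissible for a suitable lattice, for all wave vectors if~$r\le2$, and for almost all wave vectors if~$r=3,4$.
\end{Prp}
\begin{proof}
Let~$0\le r\le4$, where~$r=0$ stands for the first claim. We complete the wave vectors to a basis~$k_1,\dots,k_4$ of~$\Gamma^*$. The Gram matrix~$\mathsf g_{ij}=\eta(k_i,k_j)$ has~$\mathsf g_{ii}=0$ for~$i\le r$. The map from the basis to the remaining entries is a submersion, so we may treat these entries as free parameters.

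Fix linearly independent integer vectors~$q_1,\dots,q_d$ whose span~$L$ is not one of the lines~$\R k_i$ with~$i\le r$. Their Gram determinant is a polynomial in the free entries, with integer coefficients and degree at most four. It is not identically zero. For~$d=1$ this is clear. For~$d\ge2$, choose~$d$ coordinates onto which~$L$ projects isomorphically. Let~$\mathsf g_{ij}=1-\delta_{ij}$ on these coordinates and zero elsewhere. This form is non-degenerate on~$L$.

On a bounded set of parameters, such a polynomial has modulus at most~$\varepsilon$ only on a set of measure~$C\varepsilon^{1/4}$~\cite{BG}. There are at most~$Ch^{16}$ tuples with~$\max|q_i|\le h$. By the Borel--Cantelli lemma, condition~(b) holds with~$\mu=80$ for almost every~$\mathsf g$, and the only null lines are~$\R k_1,\dots,\R k_r$. Condition~(c) is part of~\eqref{beams}.

For~$r=1$ all free entries can be varied by the choice of~$k_2,k_3,k_4$. For~$r=2$ only~$\mathsf g_{12}>0$ is prescribed. The set of good matrices is invariant under scaling, so it has full measure for every value of~$\mathsf g_{12}$.
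\end{proof}

For two beams we can remove the ambiguity in~\eqref{Ebetween}.

\begin{Thm}\label{thmtwo}
For every potential~\eqref{beams} with~$r=2$, the operator~$\V_m$ is injective for almost every~$m$. Consequently the strong mass oscillation property~\eqref{smop} holds with~$\Sig_m=\sgn\V_m$, and for almost every~$m$ the kernel of~$-\chi_{(-\infty,0)}(\Sig_m)\,k_m$ is of Hadamard form.
\end{Thm}
\begin{proof}
By Proposition~\ref{prpframe} it suffices to prove existence and injectivity in the rest frame of~$k_1+k_2$. After rescaling and a gauge transformation, $A$ is transverse to the $x$-axis, depends only on~$(t,x)$, and is $2\pi$-periodic in both variables. We fix the transverse momentum~$p_\perp$ and a Bloch parameter~$\kappa$ for~$x$. Then
\[ H=\alpha^1p_1+M(t,x),\qquad M=\alpha_\perp\cdot(p_\perp-\vec A)+m\beta . \]
The matrix~$M$ is invertible and anticommutes with~$\alpha^1$.

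In the interaction picture, the time integrals of~$M$ have matrix elements~$O(\la p_1-p_1'\ra^{-N}\la p_1+p_1'\ra^{-1})$, so they are compact. An integration by parts in Duhamel's formula shows that~$\U_m=U(2\pi,0)$ differs from~$e^{-2\pi i\kappa\alpha^1}$ by a compact operator. This operator is an entire function of~$m$. Hence the essential spectrum of~$\U_m$ is contained in~$\{z_+,z_-\}$, where~$z_\pm=e^{\mp2\pi i\kappa}$.

If~$z_\pm$ is an eigenvalue, we obtain a non-zero doubly periodic solution~$u$ of
\[ (i\partial_t-H)\,u=\kappa\,(\alpha^1\mp1)\,u . \]
The operator on the left is self-adjoint on the torus. Thus solutions for different~$\kappa$ are orthogonal for the semi-definite form~$\la\cdot,(1\mp\alpha^1)\cdot\ra$. They are not null vectors of this form, because~$(1\mp\alpha^1)u=0$ would imply~$Mu=0$. By separability, only countably many~$\kappa$ can occur for given~$m$ and~$p_\perp$.

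So for almost every~$(m,p_\perp,\kappa)$ the isolated eigenvalues of~$\U_m$ have a complete set of eigenvectors. By the mean ergodic theorem, $\V^T_m$ then converges to the part of~$\V^{2\pi}_m$ which is diagonal with respect to the eigenspaces. By analytic perturbation theory~\cite[Sections~II.6 and~VII.1]{Kato}, its eigenvalues are the numbers~$\theta_j'(m)/2\pi$, where the~$e^{-i\theta_j(m)}$ are the analytic eigenvalue branches. A non-constant branch has only countably many critical points.

It remains to exclude a constant branch~$z\ne z_\pm$. By the analytic Fredholm theorem, such a~$z$ would be an eigenvalue of~$\U_m$ for all~$m\in\C$. Squaring the Dirac operator, we would obtain non-zero quasi-periodic solutions of
\[ (\partial_t^2-\partial_x^2+m^2+S)\psi=0, \]
with~$S$ bounded and independent of~$m$. Since~$|z|=1$, the wave operator with these boundary conditions is self-adjoint. So this is impossible for~$|\mathrm{Im}\,m^2|>\|S\|$.

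The last assertions follow from Theorems~\ref{thmmop} and~\ref{thmH}.
\end{proof}

\section{Outlook}
The passage from the bound~\eqref{growth} to the Hadamard property used little more than the polynomial growth of the number of modes and the positivity in Lemma~\ref{lempos}. We therefore expect it to extend to time-periodic space-times with compact Cauchy surfaces in which these ingredients are available.

Three questions remain open. The first is whether~$\V_m$ is injective for almost every mass for all admissible potentials. The second is the nature of the exceptional masses. The third concerns five or more beams in general position. Then the field is only quasi-periodic, and the finite-dimensional truncation of Section~\ref{secsig} is no longer available. We do not know whether an invariant Hadamard state exists in that case.

\end{document}
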